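\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\HKR}{HKR}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\newcommand{\K}{\mathcal{K}_{H\text{-mod}}}
\newcommand{\mt}{\mathsf{t}}

\title{A short proof that the chromatic spherical invariant\\ is the Hennings invariant of the double}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Reina proved that the chromatic spherical invariant $\mathcal K$ built from the modules over a spherical Hopf algebra $H$ coincides with the Hennings--Kauffman--Radford invariant of the double $D(H)$. We give a short proof, valid over any field, in which both invariants are read directly from one link diagram having a single underpass on each component.
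\end{abstract}

\tableofcontents

\section{Introduction}

A spherical fusion category gives an invariant of $3$-manifolds in two ways: by the Turaev--Viro state sum, and by the Reshetikhin--Turaev surgery formula for its center. Turaev and Virelizier showed that the results agree \cite{TV}. For a Hopf algebra $H$ that need not be semisimple, the surgery formula becomes the Hennings--Kauffman--Radford invariant $\HKR$ of the Drinfeld double, and the state sum is replaced by invariants computed on Heegaard diagrams.

One of these is Kuperberg's invariant, which Chang and Cui \cite{CC} identified with $\HKR_{D(H)}$ for suitable framings. Another, which needs no framing, is the chromatic spherical invariant $\mathcal K$ of Costantino, Geer, Patureau-Mirand and Turaev \cite{CGPT}. The purpose of this note is to simplify the proof of the following result of Reina \cite{Rei}.

\begin{theorem}[Main Theorem]\label{th:intro}
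For every spherical Hopf algebra $H$ and every closed connected oriented $3$-manifold $M$,
\[ \K(M)=\HKR_{D(H)}(M). \]
\end{theorem}

We know of two earlier proofs. Reina first develops an algorithm for $\mathcal K$ on arbitrary Heegaard diagrams. This involves virtual Heegaard diagrams, their planar projections and their flattenings, together with proofs that the outcome is independent of the choices. The algorithm is then applied to the special Heegaard diagrams of Birman and Powell \cite{BP}. Bridges, Cui and Geer \cite{BCG} prove a more general, categorical theorem. They construct a modified trace and a chromatic morphism on the Drinfeld center, extend $\mathcal K$ to manifolds containing graphs colored by the center, and follow this extension through an algorithm that produces Heegaard diagrams for surgeries.

Our proof starts from the link and builds the handlebody on top of its diagram. We take a surgery diagram with one underpass on each component, and carry the strands that cross each underpass on a bridge. The ball with these bridges is a Heegaard handlebody for $M$, and cutting the bridges returns the diagram we started from. So there is no surface to project or flatten, no auxiliary invariant to construct, and no move to check. The strands on a bridge are treated as a single module $U$, and the comparison takes place at one crossing: the braiding and the cut bridge give
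\[ u\otimes v\mapsto \sum_\nu e^\nu v\otimes e_\nu u \qquad\text{and}\qquad u\otimes v\mapsto v\otimes \Lambda u, \]
and the integral of $D(H)$ turns the first into the second by evaluating $e^\nu$ on the cointegral $\Lambda$. The normalization of $\HKR$ then needs no separate calculation. Apart from the existence of the two invariants, we quote only the Lickorish--Wallace theorem and standard facts on Hopf algebras and handles.

Several ingredients are borrowed. The use of a surgery link that is also a system of Heegaard curves goes back to \cite{BP}. Its combination with the integral of the double is due to \cite{CC}, and is also the basis of \cite{Rei}. We reprove what we need of \cite{BP} by classical arguments on crossing changes and plats. Lemmas \ref{lem:cut} and \ref{lem:loop} come from \cite[Section 6]{CGPT}, and their short proofs are included. Lemma \ref{lem:double} reflects the known fact that $H\subset D(H)$ is a Frobenius extension \cite[Corollary 5.1]{FLP}, whose categorical form is used in \cite{BCG}.

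Sections 2 and 3 fix the algebraic conventions and recall $\HKR$. Section 4 introduces the diagrams and computes $\mathcal K$ on them. Section 5 shows that every manifold has such a diagram and proves the theorem.

\section{Conventions on Hopf algebras}

\subsection{Integrals and the pivot}

Let $H$ be a finite-dimensional Hopf algebra over an arbitrary field $\Bbbk$, with coproduct $\Delta$, counit $\epsilon$ and antipode $S$. We write $\Delta^{(m)}(x)=x_{(1)}\otimes\dots\otimes x_{(m)}$, and often leave sums of tensors implicit. Fix $\lambda\in H^*$ and $\Lambda\in H$ such that, for all $x\in H$,
\[ \lambda(x_{(1)})x_{(2)}=\lambda(x)1,\qquad x\Lambda=\epsilon(x)\Lambda,\qquad \lambda(\Lambda)=1 . \]

\begin{definition}
The algebra $H$ is \emph{spherical} if it comes with a group-like element $g$, the \emph{pivot}, and if for all $x\in H$
\[ \Lambda x=\epsilon(x)\Lambda,\qquad S^2(x)=gxg^{-1},\qquad x_{(1)}\lambda(x_{(2)})=\lambda(x)g^2 . \]
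\end{definition}

We assume this from now on, and put $\mu(x)=\lambda(gx)$. Then $\mu(\Lambda)=1$. Moreover $\mu(xy)=\mu(yx)$, because $\lambda(xy)=\lambda(S^2(y)x)$ \cite[Theorem 10.5.4]{Rad}. We also use the standard fact that $H^*$, $H\otimes X$ and $X\otimes H$ are free $H$-modules, for any $H$-module $X$.

\subsection{The Drinfeld double}

The double $D(H)=H^{*\mathrm{cop}}\otimes H$ contains its two factors as Hopf subalgebras. For $f\in H^*$ and $x\in H$ its product satisfies
\[ fx=f\otimes x,\qquad xf=f\big(S^{-1}(x_{(3)})\,\cdot\,x_{(1)}\big)\otimes x_{(2)} . \]
It is unimodular and quasitriangular \cite[Chapter 13]{Rad}, with
\[ R=r\otimes s=\sum_\nu e_\nu\otimes e^\nu, \]
where $(e_\nu)$ is a basis of $H$ and $(e^\nu)$ is the dual basis. As $H$ is spherical, $D(H)$ is ribbon with pivot $g$ \cite{KR93}. As in \cite{Rei}, we equip it with the right integral $\lambda^D(fx)=f(\Lambda)\lambda(x)$, and put $\mu^D(w)=\lambda^D(gw)$.

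\begin{lemma}\label{lem:double}
For $x,y\in H$ and $f\in H^*$, we have $\mu^D(xfy)=f(\Lambda)\,\mu(xy)$.
\end{lemma}

\begin{proof}
Since $\Lambda$ is two-sided,
\[ \lambda^D(xfy)=f\big(S^{-1}(x_{(3)})\Lambda x_{(1)}\big)\,\lambda(x_{(2)}y)=f(\Lambda)\,\lambda(xy). \]
Now replace $x$ by $gx$.
\end{proof}

\section{The bead formula for the $\HKR$ invariant}\label{sec:hkr}

Diagrams carry the blackboard framing, and $S^3_L$ denotes the result of surgery on a framed link $L$. The words left, right, up and down refer to the plane of the diagram. The \emph{height} is the third coordinate, which increases towards the reader.

Given an oriented diagram of $L=L_1\cup\dots\cup L_n$, place beads labeled by elements of $D(H)$ as follows. They are the usual beads, which describe the Reshetikhin--Turaev functor for the braiding $u\otimes v\mapsto sv\otimes ru$.
\begin{itemize}
\item A cap traversed from left to right receives $g$, and a cup traversed from left to right receives $g^{-1}$. Other caps and cups receive nothing.
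\item Each crossing is first turned so that its under-strand runs from bottom right to top left. It then receives a copy of $R$. The bead on the under-strand is $s$. The bead on the over-strand is $r$ if that strand points up, and $S(r)$ if it points down.
\end{itemize}
Go once round $L_i$ from a base point, multiplying each new bead on the left, and call the product $b_i$. The tensor $b_1\otimes\dots\otimes b_n$ is the \emph{total bead}. Put
\[ \langle L\rangle=(\mu^D)^{\otimes n}(b_1\otimes\dots\otimes b_n). \]

\begin{theorem}[\cite{Hen,KR95}]
The scalar $\langle L\rangle$ depends only on the unoriented framed link $L$. Let $\delta_\pm$ be its values on the unknots with framing $\pm1$, and let $\sigma$ be the signature of the linking matrix of $L$. If $\delta_+\delta_-=1$, then
\[ \HKR_{D(H)}(S^3_L):=\delta_+^{-\sigma}\langle L\rangle \]
depends only on the oriented manifold $S^3_L$.
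\end{theorem}

We shall see that $\delta_+=\delta_-=1$.

\section{The chromatic invariant $\mathcal K$}

\subsection{Simple diagrams and their bridges}

\begin{definition}
An oriented diagram of $L=L_1\cup\dots\cup L_n$ is \emph{simple} if the following conditions hold.
\begin{enumerate}
\item All crossings lie in $n$ disjoint boxes $Q_1,\dots,Q_n$. In $Q_i$, one arc of $L_i$, the \emph{underpass}, runs from bottom right to top left. It passes under a non-empty \emph{band} of parallel arcs joining bottom left to top right (Figure \ref{fig:box}). The arcs of the band may belong to any components, and each may point up or down.
\item The diagram lies to the left of a vertical line that misses the boxes. Each $L_i$ touches this line along one segment, its \emph{tip}, which points up.
\end{enumerate}
\end{definition}

\begin{figure}[ht]\centering
\begin{tikzpicture}[scale=0.9,thick]
\draw[->] (2.4,0)--(0,2.4);
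\foreach \x in {0,0.3,0.6}{\draw[white,line width=5pt] (\x,0)--(\x+1.8,2.4); \draw (\x,0)--(\x+1.8,2.4);}
\node at (0.3,-0.3){band}; \node at (2.4,-0.3){$L_i$};
\begin{scope}[xshift=6cm]
\draw[->] (2.4,0)--(0,2.4);
\foreach \x in {0,0.3,0.6}{\draw (\x,0)--(\x,0.5); \draw (\x+1.8,1.9)--(\x+1.8,2.4);}
\node[draw,fill=white,minimum width=9mm] at (0.3,0.7){$y_k$};
\node[draw,fill=white,minimum width=9mm] at (2.1,1.7){$x_k$};
\node at (-0.9,1.2){$\sum_k$};
\end{scope}
\end{tikzpicture}
\caption{The box $Q_i$, and the same box after its bridge is cut.}\label{fig:box}
\end{figure}

Draw a simple diagram on the boundary of the ball $B\subset S^3$ formed by $\infty$ and the points of height at most $0$. In each box, attach to $B$ a \emph{bridge}, that is, a $1$-handle which follows the band and arches over the underpass. Lift the band onto the roof of the bridge. We obtain a handlebody $V\subset S^3$ of genus $n$. The link $L$ now consists of $n$ disjoint curves on $\partial V$, and the framing given by $\partial V$ is the blackboard framing.

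\begin{proposition}\label{prop:heegaard}
The pair $(V,L)$ is a Heegaard diagram of $S^3_L$. That is, $S^3_L$ is obtained from $V$ by attaching $2$-handles along the $L_i$ and then one ball.
\end{proposition}

\begin{proof}
Let $W$ be the closure of $S^3\setminus V$. Write $V[L]$ and $W[L]$ for the results of attaching $2$-handles along $L$. The surface $\partial V$ meets the boundary of a tubular neighborhood of $L_i$ in two framing curves. After surgery these curves bound meridian disks, which split the new solid torus into two $2$-handles, one on each side of the surface. Hence $S^3_L=V[L]\cup W[L]$.

The opening beneath the $i$th bridge is a properly embedded disk $E_i\subset W$, and cutting $W$ along all the $E_i$ leaves a ball. Since the band is on the roof, $\partial E_i$ meets $L$ just once, transversely, on the underpass of $L_i$. So the $2$-handle along $L_i$ cancels the $1$-handle of $W$ with cocore $E_i$, and $W[L]$ is a ball.
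\end{proof}

\subsection{The multilinear form $Z$ of a simple diagram}

Let a band have $m$ arcs, numbered from left to right. To \emph{decorate} it by $x\in H$ is to put on its $j$th arc the bead $x_{(j)}$ if the arc points up, and $S(x_{(j)})$ if it points down.

\begin{definition}
Given a simple diagram and $x_1,\dots,x_n\in H$, decorate the band of $Q_i$ by $x_i$. Put nothing on the underpasses, and put the beads $g^{\pm1}$ on caps and cups as in Section \ref{sec:hkr}. Collect the total bead $b\in H^{\otimes n}$, starting from the tips, and set
\[ Z(x_1,\dots,x_n)=\mu^{\otimes n}(b). \]
\end{definition}

The form $Z$ is linear in each variable. It is attached to a fixed diagram, and we need no invariance property of it.

These beads describe linear maps in the graphical calculus of $H$-mod, which we read from bottom to top. An edge colored by the regular module stands for $H$ if it points up, and for $H^*$ if it points down. The duality maps are
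\[ \varphi\otimes v\mapsto\varphi(v),\qquad 1\mapsto\sum_\nu e_\nu\otimes e^\nu,\qquad v\otimes\varphi\mapsto\varphi(gv),\qquad 1\mapsto\sum_\nu e^\nu\otimes g^{-1}e_\nu , \]
the last two being the cap and the cup traversed from left to right. They are thus the duality maps of vector spaces, with the beads $g^{\pm1}$ acting by left multiplication. Likewise $x$ acts on $H^*$ by the transpose of left multiplication by $S(x)$. So decorating a band by $x$ amounts to letting $x$ act on the tensor product of its arcs.

\subsection{Computation of $\mathcal K$}

Let $\mt$ be the modified trace on projective $H$-modules with $\mt_H(f)=\mu(f(1))$ \cite{BBG}. It is cyclic, and for each projective $U$ the pairing $(x,y)\mapsto\mt_U(xy)$ between $\Hom_H(\Bbbk,U)$ and $\Hom_H(U,\Bbbk)$ is non-degenerate. Let $(x_k)$ and $(y_k)$ denote dual bases for it. The chromatic morphism $\tilde d\in\End_H(H\otimes H)$ of \cite{CGPT} is
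\[ \tilde d(x\otimes y)=\lambda\big(S(y_{(1)})gx\big)\,y_{(2)}\otimes y_{(3)}=\mu\big(S^{-1}(y_{(1)})x\big)\,y_{(2)}\otimes y_{(3)} . \]

A \emph{bichrome graph} on an oriented handlebody $V$ is drawn on $\partial V$, seen from outside. It is a disjoint union of unoriented red circles and a non-empty blue graph, whose edges and coupons are colored by projective modules and their morphisms. The next statement is the definition of $\mathcal K$.

\begin{theorem}[{\cite[Theorems 2.1 and 2.3--2.5]{CGPT}}]\label{th:CGPT}
There is a scalar $F'(V,\Gamma)$, invariant under orientation-preserving diffeomorphisms of handlebodies with bichrome graphs, with the following properties.
\begin{enumerate}
\item[(a)] If $V$ is a ball and $\Gamma$ is the closure of a blue planar graph representing $f\in\End_H(H)$, then $F'(V,\Gamma)=\mt_H(f)$.
\item[(b)] Suppose that $\Gamma$ is blue and that a meridian disk crosses a non-empty family of edges with tensor product $U$. Then $F'$ is unchanged if we cut along the disk, end these edges on coupons $y_k$ and $x_k$ on its two sides, and sum over $k$.
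\item[(c)] Suppose that a red circle runs just to the left of an upward blue edge colored by $H$. Then $F'$ is unchanged if we make the circle blue, color it by $H$, orient it upward there, and join the two by a coupon $\tilde d$.
\end{enumerate}
Let $(V,\beta)$ be a Heegaard diagram of $M$, with $\beta$ red. Let $O$ be the blue closure of a coupon $h\in\End_H(H)$ with $\mt_H(h)=1$, drawn in a disk disjoint from $\beta$. Then $\K(M):=F'(V,\beta\cup O)$ depends only on $M$.
\end{theorem}

The splitting of genus zero gives $\K(S^3)=1$.

\begin{lemma}\label{lem:cut}
If $U$ is free, then $\sum_k x_ky_k$ is the action of $\Lambda$ on $U$.
\end{lemma}

\begin{proof}
For $U=H$, the two spaces of morphisms are spanned by $x\colon1\mapsto\Lambda$ and $y=\epsilon$. These are dual since $\mt_H(xy)=\mu(\Lambda)=1$, and $xy(v)=\epsilon(v)\Lambda=\Lambda v$. For a direct sum of copies of $H$, cyclicity of $\mt$ shows that the copies of $x$ and $y$ on the summands form dual bases.
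\end{proof}

\begin{lemma}\label{lem:loop}
Let $\ell_b$ be left multiplication by $b\in H$. The ordinary partial trace of $(\ell_b\otimes\Id)\,\tilde d$ over the first factor is $\mu(b)\Id_H$.
\end{lemma}

\begin{proof}
This partial trace sends $y$ to
\[ \mu\big(S^{-1}(y_{(1)})\,b\,y_{(2)}\big)\,y_{(3)}=\mu\big(b\,y_{(2)}S^{-1}(y_{(1)})\big)\,y_{(3)}=\mu(b)\,y. \qedhere \]
\end{proof}

\begin{proposition}\label{prop:K}
If $L$ is given by a simple diagram, then $\K(S^3_L)=Z(\Lambda,\dots,\Lambda)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:heegaard}, $\K(S^3_L)=F'(V,L\cup O)$ with $L$ red. Draw $O$ to the right of the diagram, with its left side running up alongside the tips. By (c), we may make each $L_i$ blue, joining it to $O$ by a coupon $\tilde d$ at its tip.

Next cut every bridge across its middle, using (b). The handlebody becomes the ball $B$, and the graph is unchanged outside the boxes. Let $U$ be the tensor product of the arcs of the band in $Q_i$. It is a non-empty product of copies of $H$ and $H^*$, hence free. By Lemma \ref{lem:cut}, the box now contains (Figure \ref{fig:box}) the morphism
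\[ \sum_k(\Id_H\otimes x_k)(y_k\otimes\Id_H)\colon\ U\otimes H\to H\otimes U,\qquad u\otimes v\mapsto v\otimes\Lambda u . \]
As a linear map, this is the flip of vector spaces with the band decorated by $\Lambda$.

Open $O$ on its right side, and let $f\in\End_H(H)$ be the value of the resulting planar graph. We compute $f$ by contracting linear maps. Away from the coupons on $O$, the graph consists of flips and duality maps of vector spaces, together with exactly the beads that define $Z(\Lambda,\dots,\Lambda)$. Let $b_1\otimes\dots\otimes b_n$ be their total bead. In each term of this tensor, $L_i$ feeds the first output of its coupon $\tilde d$ back into the first input, through $\ell_{b_i}$. By Lemma \ref{lem:loop}, the loop and its coupon together act on $O$ as the scalar $\mu(b_i)$. Hence $f=Z(\Lambda,\dots,\Lambda)\,h$. The claim follows from (a), since $\mt_H(h)=1$.
\end{proof}

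\section{Comparison of the two invariants}

\begin{proposition}\label{prop:exist}
Every closed connected oriented $3$-manifold $M$ is $S^3_L$ for a framed link $L$ given by a simple diagram.
\end{proposition}

\begin{proof}
Call a closed curve \emph{taut} if it consists of an arc at height $0$, an arc at height $1$, and two strands along which the height is strictly monotone. We first find a surgery link with taut components.

By the Lickorish--Wallace theorem \cite{Lic,Wal}, $M=S^3_K$ for some framed link $K$. Take a diagram of $K$ and lift each component of its projection to a taut curve, keeping the two level arcs away from the crossings. For generic heights this gives a link $K'$, which differs from $K$ by crossing changes. At each crossing to be changed, take a short segment through the crossing, transverse to both branches. Its product with the interval of heights $[0,1]$ is a rectangle, pierced once by each branch, whose boundary is taut. Surgery on this boundary with the appropriate framing $\pm1$ inserts a full twist that changes the crossing \cite[Chapter 9]{Rol}. Add all these boundaries to $K'$, and give $K'$ the framings which the twists turn into those of $K$. The result is a surgery link $L$ for $M$ whose components are taut.

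The monotone strands of $L$ form a braid, so they are traced out by an isotopy $(\phi_z)_{z\in[0,1]}$ of the plane with $\phi_0=\Id$. Applying $\phi_z^{-1}$ at height $z$ makes them perpendicular to the plane and does not change the link type. After a small perturbation, we get a diagram in which each $L_i$ is the union of an arc $u_i$ at height $0$ and an arc $o_i$ at height $1$. At every crossing some $o_j$ passes over some $u_i$.

Three adjustments now make this diagram simple. First, where $o_i$ turns into $u_i$ we can insert a curl of either sign, with its over-strand in $o_i$ and its under-strand in $u_i$. We use such curls to make the blackboard framing the required one, and to give each $u_i$ at least one crossing. Second, the disjoint arcs $o_i$ do not separate the plane. So we can push disjoint fingers out of them, over any $u_j$ in the way, up to a vertical line to the right of the diagram. We orient each component so that the resulting tip points up. Finally, a planar isotopy shrinks a thin neighborhood of each $u_i$ and turns it into a box $Q_i$.
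\end{proof}

\begin{theorem}[Main Theorem]
If $L$ is given by a simple diagram, then $\langle L\rangle=\K(S^3_L)$. Consequently $\delta_\pm=1$, and $\K(M)=\HKR_{D(H)}(M)$ for every closed connected oriented $3$-manifold $M$.
\end{theorem}

\begin{proof}
Place the beads of Section \ref{sec:hkr} on the diagram. Consider a box whose band has $m$ arcs, and let $r_j\otimes s_j$ be the copy of $R$ at the $j$th arc. The underpass meets the arcs in the order $m,\dots,1$, so it collects $s_1\cdots s_m$. By the axiom $(\Delta\otimes\Id)R=R_{13}R_{23}$,
\[ r_1\otimes\dots\otimes r_m\otimes s_1\cdots s_m=(\Delta^{(m)}\otimes\Id)R=\sum_\nu\Delta^{(m)}(e_\nu)\otimes e^\nu . \]
The box therefore contributes a sum over $\nu$, in which the band is decorated by $e_\nu$ and the underpass carries $e^\nu$.

Fix an index $\nu_i$ for each box $Q_i$. Since $L_i$ has only one underpass, all its beads lie in $H$ except for the single bead $e^{\nu_i}$. By Lemma \ref{lem:double}, applying $\mu^D$ gives $e^{\nu_i}(\Lambda)$ times the value of $\mu$ on the product of the other beads. Thus
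\[ \langle L\rangle=\sum_{\nu_1,\dots,\nu_n}e^{\nu_1}(\Lambda)\cdots e^{\nu_n}(\Lambda)\,Z(e_{\nu_1},\dots,e_{\nu_n})=Z(\Lambda,\dots,\Lambda), \]
which is $\K(S^3_L)$ by Proposition \ref{prop:K}.

The unknots with framing $\pm1$ have simple diagrams with one crossing, and surgery on them gives $S^3$. So $\delta_\pm=\K(S^3)=1$, and $\HKR_{D(H)}(S^3_L)=\langle L\rangle$ for every $L$. Proposition \ref{prop:exist} completes the proof.
\end{proof}

\noindent\textit{Example.} Take one box whose band has $m\geq1$ upward arcs, and close it on the left like a braid. This is a simple diagram of the unknot with framing $m$. Each of its $m+1$ closing arcs carries $g^{-1}$. Since $g$ is group-like and $g^{-1}\Lambda=\Lambda$, the total bead is
\[ (g^{-1}\Lambda_{(m)})\cdots(g^{-1}\Lambda_{(1)})\,g^{-1}=\Lambda_{(m)}\cdots\Lambda_{(1)}\,g^{-1}. \]
So both invariants of this lens space equal $\lambda(\Lambda_{(m)}\cdots\Lambda_{(1)})$. For the algebra of a finite group, this counts the solutions of $x^m=1$. The invariant $\mathcal K$ of general lens spaces is computed in \cite{BJK}.

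\end{document}
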